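# A Short Proof of Global Convergence for Computing and Learning Mean Field Equilibria with Low-Dimensional Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract:**

> Light (2025) showed that regularized stationary mean field equilibria (MFE) can be computed and learned without monotonicity or contraction of the equilibrium map when agents interact through finitely many aggregates. We give a shorter proof of his three convergence theorems, for the same algorithms and under the same assumptions. The original proof analyzes the map from a conjectured interaction to the interaction it generates. We work with the equations that define an equilibrium instead. One compactness argument then covers both bisection and the online simplicial algorithm, and one averaging lemma covers both Q-learning and the population simulation. No convergence theorem for Q-learning and no ergodic theorem is imported.

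## 1 Introduction

In many large dynamic games, an agent is affected by the others only through a few aggregates, such as total output or mean wealth. A stationary MFE can then be found by searching over these aggregates. Light (2025) proposes bisection when there is one aggregate and an online simplicial algorithm when there are several. His main result is that these searches converge globally, even when payoffs and transitions must be learned from a simulator. The result for arbitrary finite dimension is his Theorem 3, and the scalar results are his Theorems 1 and 2. We reprove all three and keep his numbering. His existence and comparative statics theorems are separate results that we do not treat.

The original proof of Theorem 3 is built around the response map $F_\lambda$, which sends a conjectured interaction to the interaction generated by the resulting stationary population. One subsequence argument shows that $F_\lambda$ is continuous. The estimates of $F_\lambda$ are shown to converge by a second subsequence argument, a martingale law of large numbers, and the convergence theory for asynchronous Q-learning in Bertsekas and Tsitsiklis (1996). A modulus of continuity then bounds $\|m-F_\lambda(m)\|$ on the selected simplex. A third compactness argument turns this bound into a distance from equilibrium, after which the estimation errors are added back.

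Our proof of Theorem 3 does not use $F_\lambda$. We measure only how far an estimated policy is from optimal and how far an estimated distribution is from solving the invariance equation. We call the sum of these errors the *defect*. The proof has two parts.

1. Estimates with small defects that pass the algorithm's test on a small simplex are close to an equilibrium (Lemma 1). This takes one passage to the limit, which replaces the three compactness arguments and the error bounds above.
2. The defect vanishes at every vertex visited infinitely often (Lemma 3). Both of its terms are controlled by the same averaging recursion, whose convergence we prove directly (Lemma 2).

Beyond elementary analysis, we use Banach's fixed-point theorem, Brouwer's fixed-point theorem, and the almost sure convergence of $L^2$-bounded martingales. Brouwer's theorem is needed only to show that the algorithm is well defined. Uniqueness of invariant distributions enters the proof of Theorem 3 in a single line, and Remark 1 shows how to remove it for affine interactions.

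The ingredients have clear antecedents. Lemma 1 adapts the limiting step in Kakutani's (1941) proof of his fixed-point theorem, and it is an instance of the "almost implies near" principle of Anderson (1986). Lemma 2 is a variant of results of Jaakkola et al. (1994), Tsitsiklis (1994), and Singh et al. (2000), which allow the noise to grow with the iterates. We avoid that difficulty by evaluating the noise at the fixed point, following Szepesvári and Littman (1999) and Wainwright (2019). Absorbing the tail of the noise series into the iterate is a standard device in stochastic approximation (Kushner and Yin, 2003). For other direct treatments of Q-learning, see Regehr and Ayoub (2021) and Belomestny et al. (2026). From Light (2025) we keep the use of Brouwer's theorem, the telescoping identity for empirical distributions, and the observation that late iterations involve only vertices visited infinitely often. Our contribution is the reduction that lets these elementary tools carry the whole proof.

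We know of no other proof of Theorem 3. In related work, Dong et al. (2026) study the computation of stationary equilibria in measure-dependent Markov systems; we have not compared their proofs with ours.

## 2 The Model

We recall the finite model of Light (2025).

*States and actions.* The state space $X$ is finite. In state $x$, an agent chooses from a finite nonempty set $\Gamma(x)$. We write $D=\{(x,a):a\in\Gamma(x)\}$ for the feasible pairs, $\Sigma$ for the stationary randomized policies, and $\mathcal P(X)$ for the distributions on $X$, viewed as row vectors.

*Low-dimensional interaction.* Let $\mathcal M\subseteq\mathbb R^n$ be a compact box and let $M:\mathcal P(D)\to\mathcal M$ be continuous. We write $M(s,\sigma)$ for its value at the distribution $s(x)\sigma(a\mid x)$. Interactions that depend only on states are a special case.

*States' dynamics.* At interaction $m$, the transition probabilities are $P(y\mid x,a,m)$, and they are continuous in $m$. A policy $\sigma$ induces the matrix
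$$L_{m,\sigma}(x,y)=\sum_{a\in\Gamma(x)}\sigma(a\mid x)P(y\mid x,a,m).$$

*Payoff.* The payoff $\pi(x,a,m)$ is continuous in $m$, and the discount factor is $\beta\in(0,1)$.

### 2.1 Entropy Regularization

Fix $\lambda>0$. For $Q\in\mathbb R^D$, define
$$V_Q(x)=\lambda\log\sum_{a\in\Gamma(x)}e^{Q(x,a)/\lambda},\qquad \sigma_Q(a\mid x)=e^{(Q(x,a)-V_Q(x))/\lambda},$$
$$(T_mQ)(x,a)=\pi(x,a,m)+\beta\sum_{y\in X}P(y\mid x,a,m)V_Q(y).$$
The map $Q\mapsto V_Q$ is monotone and commutes with adding constants, so
$$\|V_Q-V_{Q'}\|_\infty\le\|Q-Q'\|_\infty. \tag{1}$$
Hence $T_m$ is a $\beta$-contraction and has a unique fixed point $Q^m$. The regularized optimal policy is $\sigma^m=\sigma_{Q^m}$, and we abbreviate $L_m=L_{m,\sigma^m}$. Both are continuous in $m$, because
$$(1-\beta)\|Q^{m'}-Q^m\|_\infty\le\|T_{m'}Q^m-T_mQ^m\|_\infty .$$

### 2.2 Mean Field Equilibrium

Let $d(\sigma,\sigma')=\max_x\|\sigma(\cdot\mid x)-\sigma'(\cdot\mid x)\|_1$. Give the compact set $Z=\mathcal M\times\Sigma\times\mathcal P(X)$ the metric
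$$\|m-m'\|+d(\sigma,\sigma')+\|s-s'\|_1.$$
The *defect* and the *gap* of a triple $z=(m,\sigma,s)$ are
$$\rho(z)=d(\sigma,\sigma^m)+\|s-sL_m\|_1,\qquad g(z)=m-M(s,\sigma).$$
Both are continuous on $Z$.

**Definition 1.** A triple $(m,\sigma,s)$ is a *regularized MFE* if $\sigma=\sigma^m$, $s=sL_m$, and $m=M(s,\sigma)$. These triples form the closed set
$$\mathcal E_\lambda=\{z\in Z:\rho(z)=0,\ g(z)=0\}.$$

**Assumption 1.** For each $m\in\mathcal M$, exactly one distribution $s^m$ is invariant under $L_m$.

## 3 Algorithms for Computing MFE

This section restates Light's algorithms and theorems. The proofs are in the Appendix.

### 3.1 Scalar Interactions: Known Payoffs and Transitions

Let $n=1$. Write $z(m)=(m,\sigma^m,s^m)$ and $f(m)=g(z(m))$.

**Algorithm 1 (Bisection).** Start from the interval $\mathcal M$. At iteration $t$, evaluate $f$ at the midpoint $m_t$ of the current interval. Keep the lower half if $f(m_t)>0$ and the upper half if $f(m_t)<0$. If $f(m_t)=0$, stop and regard the sequence as constant from then on.

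**Theorem 1.** *Under Assumption 1, $m_t$ converges to a point $m^*$ with $f(m^*)=0$, and $z(m^*)$ is a regularized MFE.*

### 3.2 Scalar Interactions: Unknown Payoffs and Transitions

The learning algorithms make two kinds of simulator calls at an interaction $m$.

*Q-learning update.* A pair $(x,a)\in D$ and a step size $\gamma\ge0$ are chosen on the basis of past observations. The simulator returns a payoff $r$ and a state $x'$. Conditional on the past and these choices, $x'$ has law $P(\cdot\mid x,a,m)$, and $r$ has mean $\pi(x,a,m)$ and a uniformly bounded second moment. One entry of the table stored at $m$ is changed:
$$Q(x,a)\leftarrow(1-\gamma)Q(x,a)+\gamma\,[\,r+\beta V_Q(x')\,]. \tag{2}$$

*Population transition.* A trajectory $y_0,\dots,y_{N-1}$ stored at $m$ is extended under the current policy $\sigma_N$. Conditional on the past, $y_N$ has law $L_{m,\sigma_N}(y_{N-1},\cdot)$. The empirical distribution is $\hat s_N=\frac1N\sum_{q=1}^N\mathbf 1_{y_q}$, where $\mathbf 1_y$ is the unit mass at $y$.

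Initial tables and states are arbitrary.

**Assumption 2.** With probability one, at any interaction where Q-learning is continued forever, the step sizes used for each pair $(x,a)\in D$ have an infinite sum and a finite sum of squares.

**Algorithm 2 (Bisection with Q-learning, in the limiting form of Light's Theorem 2).** Run Algorithm 1, evaluating each midpoint as follows. Apply (2) at $m_t$ and take the limit $\hat Q$ of the tables. Simulate a trajectory under $\sigma_{\hat Q}$ and take the limit $\hat s$ of its empirical distributions. Use $m_t-M(\hat s,\sigma_{\hat Q})$ in place of $f(m_t)$.

**Theorem 2.** *Under Assumptions 1 and 2, with probability one all these limits exist and the conclusion of Theorem 1 holds for Algorithm 2.*

### 3.3 Low-Dimensional Interactions

Now let $n$ be arbitrary. Fix a triangulation of $\mathcal M$ with vertices $m^1,\dots,m^J$ whose simplices have diameter at most $h$. Each vertex stores its own table, its own trajectory, and an estimate $\hat F_t^j\in\mathcal M$.

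**Algorithm 3 (Online simplicial learning).** Fix integers $H,K\ge1$ and initial values $\hat F_0^j\in\mathcal M$. For $t=1,2,\dots$:

1. **Select.** Choose a simplex with vertices $m^{j_0},\dots,m^{j_n}$ and a probability vector $\theta$ such that
$$\sum_{\ell=0}^n\theta_\ell\,\bigl(m^{j_\ell}-\hat F_{t-1}^{j_\ell}\bigr)=0. \tag{3}$$
2. **Update.** At each selected vertex $m^j$, make $H$ more Q-learning updates and set $\hat\sigma_t^j=\sigma_Q$ for the resulting table $Q$. Make $K$ more population transitions under $\hat\sigma_t^j$. Let $\hat s_t^j$ be the empirical distribution of the whole stored trajectory, and set $\hat F_t^j=M(\hat s_t^j,\hat\sigma_t^j)$. Nothing changes at the other vertices.
3. **Report.** Output $z_t^j=(m^j,\hat\sigma_t^j,\hat s_t^j)$ for a selected vertex that minimizes $\|m^j-\hat F_t^j\|$.

Step 1 is always possible. The piecewise linear interpolation of the values $\hat F_{t-1}^j$ maps $\mathcal M$ continuously into itself. By Brouwer's theorem it has a fixed point, whose barycentric coordinates satisfy (3).

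For this algorithm, Assumptions 1 and 2 are the two parts of Light's Assumption 3.

**Theorem 3 (Low-dimensional interactions).** *Under Assumptions 1 and 2, each $\epsilon>0$ admits an $h_\epsilon>0$ with the following property. If $h\le h_\epsilon$, then almost surely the output of Algorithm 3 is within $\epsilon$ of $\mathcal E_\lambda$ for all large $t$.*

## Conclusions

Light's convergence theorems follow from two facts: simulation at a fixed interaction drives the defect to zero, and nearby triples with small defects whose gaps average to zero are close to an equilibrium. Like the original theorems, the argument is qualitative. It gives no rate and does not determine which equilibrium is approached when there are several.

## Appendix A: Small Defects and Distance from Equilibrium

**Lemma 1.** *Under Assumption 1, each $\epsilon>0$ admits an $\eta>0$ with the following property. Suppose $z,z_0,\dots,z_n\in Z$ have defects at most $\eta$, their interactions are within $\eta$ of one another, and $\sum_\ell\theta_\ell\, g(z_\ell)=0$ for some probability vector $\theta$. Then $z$ is within $\epsilon$ of a point of $\mathcal E_\lambda$.*

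**Proof.** Otherwise, take a counterexample for each $\eta=1,\frac12,\frac13,\dots$. By compactness, $(z,z_0,\dots,z_n,\theta)$ converges along a subsequence. The $n+2$ limiting triples have zero defect and a common interaction $m$. By Assumption 1, they all equal $z^*=(m,\sigma^m,s^m)$. The equation $\sum_\ell\theta_\ell\, g(z_\ell)=0$ therefore becomes $g(z^*)=0$ in the limit. Thus the points $z$ converge to $z^*\in\mathcal E_\lambda$, a contradiction. ∎

## Appendix B: Learning at a Fixed Interaction

In the next lemma, products of vectors are taken coordinatewise and $\|\cdot\|$ is the sup norm.

**Lemma 2.** *Let $(\mathcal F_k)$ be a filtration and let $I$ be finite. Suppose random vectors in $\mathbb R^I$ satisfy*
$$e_{k+1}=(1-\gamma_k)e_k+\gamma_k(b_k+w_k). \tag{4}$$
*Assume that $\gamma_k\ge0$ is $\mathcal F_k$-measurable, $w_k$ is $\mathcal F_{k+1}$-measurable, $\mathbb E[w_k\mid\mathcal F_k]=0$, and $\mathbb E[\|w_k\|^2\mid\mathcal F_k]\le C$ for a constant $C$. Then $e_k\to0$ almost surely on the event that*
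$$\sum_k\gamma_k(i)=\infty\ \text{ and }\ \sum_k\gamma_k(i)^2<\infty\ \text{ for all }i,\qquad \|b_k\|\le\beta\|e_k\|+o(1). \tag{5}$$

**Proof.** *Step 1: Remove the noise.* For each $i$ and each positive integer $B$, the partial sums of
$$\sum_k\gamma_k(i)\,w_k(i)\,1\Bigl\{\textstyle\sum_{l\le k}\gamma_l(i)^2\le B\Bigr\}$$
form a martingale with second moments at most $CB$, so they converge almost surely. On the event (5), all the indicators equal one when $B$ is large. Hence, at almost every outcome in (5), the tails $R_k=\sum_{l\ge k}\gamma_lw_l$ exist and tend to zero. Fix such an outcome and put $u_k=e_k+R_k$. Then
$$u_{k+1}=(1-\gamma_k)u_k+\gamma_k(b_k+R_k),\qquad\|b_k+R_k\|\le\beta\|u_k\|+o(1).$$

*Step 2: Contract.* Fix $\epsilon>0$ and $c\in(\beta,1)$, and let $U_k=\max\{\|u_k\|,\epsilon\}$. For all large $k$, we have $\|\gamma_k\|\le1$ and $\|b_k+R_k\|\le cU_k$, and therefore $U_{k+1}\le U_k$. So $U_k$ has a finite limit $U\ge\epsilon$. For large $k$, induction on $l\ge k$ gives
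$$|u_l(i)|\le cU_k+U_k\prod_{q=k}^{l-1}\bigl(1-\gamma_q(i)\bigr).$$
The product tends to zero because $\sum_q\gamma_q(i)=\infty$. Letting $l\to\infty$ and then $k\to\infty$ yields $U\le\max\{cU,\epsilon\}$, so $U=\epsilon$. Since $\epsilon$ is arbitrary, $u_k\to0$, and hence $e_k\to0$. ∎

**Lemma 3.** *Fix $m\in\mathcal M$ and suppose Assumption 2 holds. With probability one:*

*(i) if the table at $m$ is updated infinitely often, it converges to $Q^m$;*

*(ii) if the trajectory at $m$ is infinite and $\sigma_N\to\sigma^m$, then $\hat s_N-\hat s_NL_m\to0$.*

**Proof.** Number all simulator calls of the run consecutively, including those at other interactions. Let $\mathcal F_k$ be the information available just before the outcome of call $k$ is drawn. In both parts, every entry of $\gamma_k$, $w_k$, and $b_k$ that is not specified is zero.

(i) Let $Q_k$ be the table at $m$ before call $k$, and let $e_k=Q_k-Q^m$. If call $k$ updates $(x,a)$ at $m$ and returns $(r,x')$, let $\gamma_k(x,a)$ be its step size and set
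$$w_k(x,a)=r+\beta V_{Q^m}(x')-Q^m(x,a),\qquad b_k(x,a)=\beta\bigl(V_{Q_k}(x')-V_{Q^m}(x')\bigr).$$
Then (2) is the recursion (4). The noise $w_k$ has conditional mean zero because $Q^m=T_mQ^m$. Its conditional second moment is bounded because it differs from $r$ by a bounded quantity. By (1), $\|b_k\|_\infty\le\beta\|e_k\|_\infty$. Assumption 2 and Lemma 2 give $e_k\to0$.

(ii) Let $v_0=0$ and
$$v_N=\frac1N\sum_{q=1}^N\bigl(\mathbf 1_{y_q}-L_m(y_{q-1},\cdot)\bigr).$$
Let $e_k$ be the value of this average before call $k$. If call $k$ is the $N$th transition at $m$, let every entry of $\gamma_k$ be $1/N$ and set
$$w_k=\mathbf 1_{y_N}-L_{m,\sigma_N}(y_{N-1},\cdot),\qquad b_k=(L_{m,\sigma_N}-L_m)(y_{N-1},\cdot).$$
Again (4) holds, and $w_k$ is bounded with conditional mean zero. Under the hypothesis of (ii), $b_k\to0$ and (5) holds, so Lemma 2 gives $v_N\to0$. Finally, telescoping gives
$$\hat s_N-\hat s_NL_m=v_N+\frac{L_m(y_0,\cdot)-L_m(y_N,\cdot)}{N}\longrightarrow0.$$
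This proves (ii). ∎

## Appendix C: Proofs for the Scalar Algorithms

**Proof of Theorem 1.** If the algorithm stops, there is nothing to prove. Otherwise, the retained intervals $[m_t^-,m_t^+]$ shrink to a point $m^*$, and $m_t\to m^*$. The inequalities $f(m_t^-)\le0\le f(m_t^+)$ hold initially because $M$ takes values in $\mathcal M$, and each update preserves them. Thus some convex combination of the gaps of $z(m_t^-)$ and $z(m_t^+)$ is zero. These two triples and $z(m^*)$ have zero defect. Lemma 1, applied with $t$ large, places $z(m^*)$ within every $\epsilon>0$ of the closed set $\mathcal E_\lambda$. Hence $z(m^*)\in\mathcal E_\lambda$ and $f(m^*)=0$. ∎

**Proof of Theorem 2.** At a fixed midpoint $m$, Lemma 3(i) gives $\hat Q=Q^m$ almost surely. By Lemma 3(ii), every limit point of the empirical distributions is invariant under $L_m$, so they converge to $s^m$. The value used is therefore $f(m)$ almost surely. By induction over the countably many iterations, Algorithm 2 almost surely visits the same midpoints as Algorithm 1, and Theorem 1 applies. ∎

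## Appendix D: Proof of the Simplicial Result

**Proof of Theorem 3.** Let $h_\epsilon$ be the number $\eta$ from Lemma 1, and let $h\le h_\epsilon$. By Lemma 3(i), almost surely $\hat\sigma_t^j\to\sigma^{m^j}$ at every vertex selected infinitely often. Lemma 3(ii) then gives $\rho(z_t^j)\to0$ at these vertices.

The grid is finite. Hence, for all large $t$, every vertex $m^j$ selected at iteration $t$ is selected infinitely often, has been selected before, and satisfies
$$\rho(z_{t-1}^j)\le\eta,\qquad\rho(z_t^j)\le\eta.$$
For such $t$, Equation (3) reads $\sum_\ell\theta_\ell\,g(z_{t-1}^{j_\ell})=0$, and the selected vertices are within $h\le\eta$ of one another. Apply Lemma 1 with $z_\ell=z_{t-1}^{j_\ell}$ and with $z$ equal to the output at iteration $t$. ∎

**Remark 1 (Several invariant distributions).** Suppose $M$ is affine, as it is for means and moments. Then Theorem 3 holds without Assumption 1 if the output is replaced by the mixture $\sum_\ell\theta_\ell z_{t-1}^{j_\ell}$, which is defined for all large $t$. Only Lemma 1 used Assumption 1, so it suffices to prove that lemma for $z=\sum_\ell\theta_\ell z_\ell$, with no condition on $\rho(z)$. The limiting triples in its proof are now $z_\ell=(m,\sigma^m,s_\ell)$, where each $s_\ell$ is invariant under $L_m$. Their mixture has zero defect, and since $M$ is affine its gap is $\sum_\ell\theta_\ell\, g(z_\ell)=0$. It therefore belongs to $\mathcal E_\lambda$, which gives the same contradiction.
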